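# Rotating black holes at a finite distance: quasi-local restricted phase space formalism in a round cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the quasi-local restricted phase space formalism beyond spherical symmetry, to rotating black holes. The observers stay at rest on a round sphere, and the geometry inside adjusts to this condition. They then share one temperature, and the first law and the Euler relation hold with a single new pair of variables, the angular velocity and the angular momentum. In four dimensions we prove that such black holes exist, as solutions of the full Einstein-Maxwell equations, near almost every RN and RN-AdS state, and we compute their moment of inertia. In five-dimensional vacuum gravity with two equal spins we find the fundamental relation in closed parametric form for arbitrary angular momentum. We prove that this system has exactly one critical value of $|J|$, with exactly one first order temperature-entropy transition for each smaller nonzero value. Its Hawking-Page-like locus is also obtained exactly.

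## 1 Introduction

Black holes (BHs) obey the laws of thermodynamics [1], but their energy is not a first order homogeneous function of the entropy and the charges. The restricted phase space (RPS) formalism [2] restores this property. It lets the Newton constant vary and adds the extensive variable $N=L^{d-2}/G$, where $L$ is a fixed length and $d$ is the spacetime dimension.

Observers at a finite distance require the quasi-local description of York and Brown [3,4]. In that description a charged BH has a van der Waals-like transition [5]. Huang and Zhao [6] combined the two frameworks. For RN and RN-AdS BHs seen by static observers at radius $R$, they established

$$
dE=T_R\,dS-\hat P\,d\hat A+\hat\Phi_R\,d\hat Q+\mu_R\,dN,\qquad E=T_RS-\hat P\hat A+\hat\Phi_R\hat Q+\mu_RN. \tag{1.1}
$$

Radially moving observers have since been included [7]. The pressure, response functions and phases of spherical BHs in cavities are studied further in [8,9]. All these works assume spherical symmetry. The non-spherical case was left open in [6], where the main obstacle was identified as the lack of a temperature common to all observers.

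The obstacle is visible in earlier work on rotation. On a Boyer-Lindquist sphere of the Kerr-Newman metric the local temperature depends on the latitude, and the shape of the sphere depends on the state. Brown, Martinez and York [10] therefore formulated the thermodynamics in terms of functions on the wall. Huang, Tao, Wang and Ying [11] instead defined a temperature as $\partial E/\partial S$ at fixed coordinate radius and found a van der Waals-like transition numerically. That derivative includes the work done in deforming the wall, so it is not a redshifted Hawking temperature. Kerr-AdS at a finite cutoff is considered in [12]. Rotating vacuum BHs in a cavity with conformal boundary conditions were constructed numerically in [13].

The aim of this work is to extend Eq. (1.1) to rotating BHs, with a geometrically defined uniform temperature and finitely many variables. We keep the world tube of the observers as in the static case and do not require the interior to be Kerr-Newman or Myers-Perry. The thermodynamic identities then follow quickly from known results. The real task is to show that such interiors exist and to determine their behavior. We do this for sufficiently slow rotation in four dimensions, where Eq. (1.1) becomes the $J=0$ slice of the result, and for arbitrary rotation in five dimensions.

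## 2 Round cavities and quasi-local observables

We use the action

$$
I=\frac1{16\pi G}\int d^dx\sqrt{-g}\,(\mathcal R-2\Lambda-F_{\mu\nu}F^{\mu\nu})+\frac1{8\pi G}\int_B d^{d-1}x\sqrt{-\gamma}\,(\Theta-\Theta_0), \tag{2.1}
$$

with $F=d\mathcal A$ and fixed $\Lambda\le0$. Here $\Theta_{ij}$ is the extrinsic curvature of the wall $B$, and $\Theta_0$ refers to the same wall in flat or AdS space. For $d=5$ we shall set $\Lambda=0$ and $F=0$.

We call $B$ a *round cavity* if the fields induced on it are

$$
\gamma=-dt^2+R^2d\Omega_{d-2}^2,\qquad \mathcal A|_B=\Phi_R\,dt, \tag{2.2}
$$

with constant $R$ and $\Phi_R$, in a gauge that is regular at the horizon. The observers have velocity $\partial_t$.

The interior is stationary and axisymmetric, with a nondegenerate horizon generated by $\partial_t+\Omega_R\partial_\phi$. Let $\kappa$ be the surface gravity of this vector. Since $t$ is the proper time of every observer, the redshifted temperature has the same value $T_R=\kappa/2\pi$ in all directions. As for any rotating body, $T_R$ refers to the non-rotating frame, and a corotating thermometer shows an additional Lorentz factor.

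Let $\sigma_{ab}$ be the metric of a constant-$t$ section of $B$, and $A$ its area. The Brown-York tensor [4] supplies an energy density $\varepsilon$, a momentum density $j_a$ and a stress $s^{ab}$. We define

$$
E=\oint\sqrt\sigma\,\varepsilon,\qquad J=\oint\sqrt\sigma\,j_\phi,\qquad P=\frac1{(d-2)A}\oint\sqrt\sigma\,\sigma_{ab}s^{ab}. \tag{2.3}
$$

The entropy $S$ is the horizon area over $4G$. In $d=4$ the electric flux through the wall is $4\pi q$, and the charge density $\varrho$ is normalized by $\oint\sqrt\sigma\varrho=q/G$. The rescaled variables are those of [6], with $q=\sqrt G\,Q$:

$$
\hat A=\frac AG,\qquad \hat P=GP,\qquad \hat Q=\frac{Lq}G,\qquad\hat\Phi_R=\frac{\Phi_R}L,\qquad \mu_R=\frac{T_RI_E+\hat P\hat A}N, \tag{2.4}
$$

where $I_E$ is the on-shell Euclidean action.

We need two known identities [10,14]. Consider a smooth family of stationary axisymmetric BH solutions at fixed $G$ and $\Lambda$. Suppose that the wall is invariant under both symmetries and that $\mathcal A$ has no angular components on it. Then

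$$
\delta S=\oint\frac1T\Big[\delta(\sqrt\sigma\varepsilon)-\omega\,\delta(\sqrt\sigma j_\phi)-\Phi\,\delta(\sqrt\sigma\varrho)+\tfrac12\sqrt\sigma\,s^{ab}\delta\sigma_{ab}\Big], \tag{2.5}
$$

$$
I_E=\oint\frac{\sqrt\sigma}T\,(\varepsilon-\omega j_\phi-\Phi\varrho)-S. \tag{2.6}
$$

Here $T,\omega,\Phi$ are the local temperature, horizon angular velocity and potential, referred to observers orthogonal to the sections of the wall. In general they are functions on the wall.

## 3 Quasi-local RPS formalism with rotation

### 3.1 First law and Euler relation

In a round cavity $T,\omega,\Phi$ are the constants $T_R,\Omega_R,\Phi_R$, and $\delta\sigma_{ab}=2\sigma_{ab}\,\delta R/R$. Hence only the averaged trace of the stress does work, and Eq. (2.5) becomes

$$
d(GE)=T_R\,d(GS)-\hat P\,d(G\hat A)+\hat\Phi_R\,d(G\hat Q)+\Omega_R\,d(GJ).
$$

Each quantity here depends only on $(g,\mathcal A)$, and the field equations do not contain $G$. The identity therefore remains true when $G$ varies. Using $dG/G=-dN/N$ and Eqs. (2.4) and (2.6), we obtain

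$$
dE=T_R\,dS-\hat P\,d\hat A+\hat\Phi_R\,d\hat Q+\Omega_R\,dJ+\mu_R\,dN, \tag{3.1}
$$

$$
E=T_RS-\hat P\hat A+\hat\Phi_R\hat Q+\Omega_RJ+\mu_RN. \tag{3.2}
$$

These relations go beyond Eq. (1.1) only if a round cavity can contain a rotating BH. This is not automatic, because prescribing the induced metric is not an elliptic boundary condition for the Einstein equations [15,16]. The next two subsections supply the solutions.

### 3.2 Four-dimensional black holes

The static solutions have the metric function

$$
f(r)=1-\frac{2m}r+\frac{q^2}{r^2}-\frac{\Lambda r^2}3,\qquad f(r_h)=0.
$$

They form the connected set

$$
\mathcal B=\{(r_h,q,R):\ 0<r_h<R,\ q^2<r_h^2(1-\Lambda r_h^2)\}.
$$

Since $f'(r_h)>0$ and $(r^2f')'\ge0$, both $f$ and $f'$ are positive on $(r_h,R]$. We shall prove the following.

*There is a closed set $\mathcal Z\subset\mathcal B$ of measure zero such that every static state outside $\mathcal Z$ belongs to a family of stationary axisymmetric Einstein-Maxwell BHs in round cavities. The family depends analytically on $(T_R,\Phi_R,\Omega_R,R)$, which range over a full neighborhood of their static values. No state with $q=0$ and $(\partial T_R/\partial r_h)_R\ne0$ lies in $\mathcal Z$.*

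**The boundary value problem.** Let $X$ be the product of $S^2$ and the closed unit disc with coordinate $Z=|Z|e^{i\alpha}$. Put

$$
r=r_h+(R-r_h)|Z|^2,\qquad t=-\frac{i\alpha}{2\pi T_R}.
$$

The static solution becomes a smooth Riemannian metric $\bar g$ with an imaginary potential $\bar{\mathcal A}$ on $X$. Both depend analytically on the point of $\mathcal B$. In terms of the corotating angle $\varphi=\phi-\Omega_Rt$, the desired wall metric is

$$
\gamma_0=-dt^2+R^2\big[d\theta^2+\sin^2\theta\,(d\varphi+\Omega_Rdt)^2\big].
$$

It is complex, and its scalar curvature is $2/R^2$.

Fix $(\bar g,\bar{\mathcal A})$ and let the wall data vary. We seek complex $\partial_\alpha$-invariant fields of Hölder class $C^{2,1/2}$ near $(\bar g,\bar{\mathcal A})$. As in [13], we use the DeTurck gauge. Define

$$
\xi^\mu=g^{\rho\sigma}(\Gamma-\bar\Gamma)^\mu_{\rho\sigma},\qquad \eta=\nabla^\mu(\mathcal A-\bar{\mathcal A})_\mu,\qquad \mathcal T_{\mu\nu}=2F_{\mu\rho}F_\nu{}^\rho-\tfrac12g_{\mu\nu}F^2.
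$$

The equations are

$$
\mathcal R_{\mu\nu}-\Lambda g_{\mu\nu}-\mathcal T_{\mu\nu}-\nabla_{(\mu}\xi_{\nu)}=0,\qquad\nabla^\mu F_{\mu\nu}+\partial_\nu\eta=0. \tag{3.3}
$$

On the wall we impose

$$
\xi=0,\qquad\eta=0,\qquad\mathcal A|_B=\Phi_Rdt,\qquad\gamma\ \text{conformal to}\ \gamma_0, \tag{3.4}
$$

$$
\Theta^2-\Theta_{ij}\Theta^{ij}+2\Lambda-2\mathcal T_{\perp\perp}=\frac2{R^2}. \tag{3.5}
$$

Fixing the conformal class together with one scalar built from $\Theta_{ij}$ is Anderson's idea [15]. We choose the scalar in Eq. (3.5) because, on a solution of the field equations, the Gauss equation identifies it with the scalar curvature of $\gamma$. This will fix the conformal factor. Let $\mathcal L$ be the linearization of Eqs. (3.3)-(3.5) at the static solution, acting on $h=\delta g$ and $\delta\mathcal A$.

**Ellipticity and index.** The interior principal part of $\mathcal L$ is the Laplacian on each component. To test the boundary conditions, freeze the coefficients and take perturbations proportional to $e^{ik\cdot y-|k|y_\perp}$ with $k\neq0$.

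The conditions on $\mathcal A$ and $\eta$ give $\delta\mathcal A=0$. The conformal condition gives $h_{ij}=\psi\delta_{ij}$. The tangential part of $\delta\xi=0$ gives

$$
h_{\perp j}=-\frac{ik_j}{2|k|}(\psi+h_{\perp\perp}),
$$

and its normal part then gives $\psi=0$. Thus $\delta\Theta_{ij}\propto k_ik_jh_{\perp\perp}$, and Eq. (3.5) reduces to

$$
(\Theta\gamma^{ij}-\Theta^{ij})k_ik_j\,h_{\perp\perp}=0.
$$

The eigenvalues of the tensor in parentheses are $2\sqrt f/R$ and $\sqrt f/R+f'/(2\sqrt f)$, both positive. (The relevance of this definiteness to the Dirichlet problem is known [15,16,17].) Hence $h=0$, the problem is elliptic, and $\mathcal L$ is Fredholm.

The operator $\mathcal L$ commutes with $SO(3)$. For each multipole number $l$, its space of boundary data is finite-dimensional and has the same dimension as the space of boundary values of $(h,\delta\mathcal A)$. In that sector $\mathcal L$ is therefore a finite rank perturbation of the componentwise Dirichlet problem, which has index zero. Summing over $l$, the index of $\mathcal L$ is zero.

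**The kernel at $q=0$.** Here $\mathcal L$ is real and the two fields decouple. Integration by parts shows that $\delta\mathcal A$ is closed and coclosed. Since $X$ is simply connected, $\delta\mathcal A$ is the gradient of a harmonic function that is constant on the wall, so it vanishes.

For the metric, the Bianchi identity gives $(\nabla^2+\Lambda)\delta\xi=0$. As $\Lambda\le0$ and $\delta\xi$ vanishes on the wall, $\delta\xi=0$. So $h$ solves the linearized Einstein equations. Writing $\delta\gamma=\psi\gamma$, Eq. (3.5) and the Gauss equation give

$$
(\Delta_{S^2}+1)\psi=0. \tag{3.6}
$$

Since $\lambda\equiv l(l+1)$ never equals $1$, we get $\delta\gamma=0$.

We now take the multipoles in turn, using the Regge-Wheeler decomposition [18]. Below, $V$ is a smooth $\partial_\alpha$-invariant vector field and $\tau$ is the Euclidean Schwarzschild time.

(i) For even parity and $l\ge1$,

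$$
h=\pounds_V\bar g+Y_{lm}\big(-fH\,d\tau^2+f^{-1}H\,dr^2+r^2K\,d\Omega_2^2\big),
$$

where $V$ has no angular part on the wall. For $l\ge2$ this is the Regge-Wheeler gauge, and the field equations remove the trace of the $(\tau,r)$ block. For $l=1$ that trace is removed by the residual gauge freedom, by solving a Dirichlet problem for $\nabla^A(r^2\nabla_A\,\cdot\,)$ on the disc. In both cases the $\tau r$ equation gives $h_{\tau r}=0$. The $r\theta$ and $rr$ equations are

$$
K'=H'+\frac{f'}fH,\qquad r^2f'K'=(\lambda-2)K-(\lambda-2f)H.
$$

Together with $r^2f''=2(f-1)$, they imply

$$
\frac d{dr}\left[\frac{fH(K-H)}{f'}\right]=H^2+\frac{(\lambda-2)f\,(K-H)^2}{r^2f'^2}. \tag{3.7}
$$

The bracket vanishes at $r_h$. On the wall, $\delta\gamma=0$ requires $fHY_{lm}=f'V^r$ and $RKY_{lm}=-2V^r$. So $K=-2fH/(Rf')$ there, and the bracket is nonpositive. Integrating Eq. (3.7) gives $H=0$. Then $K$ is constant and vanishes on the wall, so $K=0$.

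(ii) For odd parity, the radial amplitude vanishes by the field equations when $l\ge2$ and is pure gauge when $l=1$. The remaining amplitude $u(r)$ of $h_{\tau a}$ obeys

$$
r^2fu''=(\lambda-2+2f)u.
$$

Smoothness gives $u(r_h)=0$, and $\delta\gamma=0$ gives $u(R)=0$. The maximum principle gives $u=0$.

(iii) For $l=0$, the linearized Birkhoff theorem gives $h=\delta r_h\,\partial_{r_h}\bar g+\pounds_V\bar g$. The condition $\delta\gamma=0$ fixes both $R$ and $T_R$. Hence $\delta r_h=0$ whenever $(\partial T_R/\partial r_h)_R\ne0$.

In every case $h=\pounds_V\bar g$. The condition $\delta\gamma_{\tau\tau}=f'V^r=0$ makes $V$ tangent to the wall, so it restricts to a Killing field of $S^1\times S^2$. Every such field extends to a Killing field of $\bar g$. After subtracting it, $V$ vanishes on the wall. Now $\delta\xi=(\nabla^2+\Lambda)V=0$ forces $V=0$. Thus $\mathcal L$ is invertible at these neutral states.

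**Charged states.** Let $\mathcal Z$ be the set where either $\mathcal L$, or the Dirichlet problem for $\nabla^2\xi_\mu+\mathcal R_\mu{}^\nu\xi_\nu$, fails to be invertible. Both are analytic families of Fredholm operators of index zero. Hence $\mathcal Z$ is locally the zero set of an analytic determinant. Both operators are invertible at the neutral states just considered. Since $\mathcal B$ is connected, $\mathcal Z$ is closed and has measure zero.

**The nonlinear solutions.** Outside $\mathcal Z$, the analytic implicit function theorem gives a locally unique solution of Eqs. (3.3)-(3.5) for all nearby wall data. It is smooth by elliptic regularity.

The divergence of the second equation in (3.3) is $\nabla^2\eta=0$, so $\eta=0$. Then $\mathcal T$ is conserved, and the Bianchi identity gives $\nabla^2\xi_\mu+\mathcal R_\mu{}^\nu\xi_\nu=0$, so $\xi=0$. In both steps the Dirichlet operator is invertible because it is close to its background value. The Einstein-Maxwell equations therefore hold.

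By Eq. (3.5), $\gamma=e^{\psi}\gamma_0$ has scalar curvature $2/R^2$. One solution of this condition is $\psi=0$. Its linearization at the static data is the invertible operator in Eq. (3.6), so there is no other small solution. Hence $\gamma=\gamma_0$.

By uniqueness, the solution is invariant under $\partial_\varphi$. It is also invariant under complex conjugation combined with $\alpha\to-\alpha$, which says that its components are real when written in terms of $t$. Finally, a smooth $\partial_\alpha$-invariant tensor is built from $dZ\,d\bar Z$, $\bar Z\,dZ$, $Z\,d\bar Z$ and tensors on $S^2$, with coefficients smooth in $|Z|^2$. Replacing $Z,\bar Z$ by two real Kruskal coordinates gives a real solution, Lorentzian by continuity, with a regular bifurcate horizon of surface gravity $2\pi T_R$. This completes the proof.

### 3.3 Five-dimensional black holes

In five-dimensional vacuum gravity the problem can be solved exactly when the two spins are equal. A stationary metric with $SU(2)\times U(1)$ symmetry and $S^3$ orbits can be written as

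$$
ds^2=-\frac\Delta{H_2}d\tilde t^{\,2}+H_1\Big(\frac{dr^2}\Delta+d\theta^2+\sin^2\theta\,d\chi^2\Big)+\frac{H_2}{H_1}\big(d\psi+\cos\theta\,d\chi-w\,d\tilde t\big)^2, \tag{3.8}
$$

where $\psi$ has period $4\pi$. We take $\partial_\phi=2\partial_\psi$, so that $J$ is the sum of the two equal angular momenta. The Ricci equations tangent to the surfaces of constant $r$ are

$$
\Delta''=2,\quad w'=-\frac{cH_1}{H_2^2},\quad\Big(\frac{\Delta H_1'}{H_1}\Big)'=2-\frac{H_2}{H_1^2},\quad\Big(\frac{\Delta H_2'}{H_2}\Big)'=2-\frac{c^2H_1}{H_2^2}, \tag{3.9}
$$

where $c=GJ/2\pi$ is constant. The Bianchi identity then makes $H_1\Delta\,G^r{}_r$ constant, so the remaining equation follows from regularity at the horizon.

For a nondegenerate horizon we can shift $r$ and rescale $r,\tilde t$ so that $\Delta=r(1+r)$. Integration from $r=0$ turns the last two equations into Volterra equations. A regular solution is therefore determined by $H_1(0)$, $H_2(0)$ and $c$. With $x=r/(1+r)$, substitution shows that it is

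$$
H_i=\frac{H_i(0)\,h_i}{(1-x)^2},\qquad h_i=1-p_ix+\epsilon^2x^2, \tag{3.10}
$$

$$
p_1=\frac{H_2(0)}{H_1(0)^2},\qquad p_2=\frac{c^2H_1(0)}{H_2(0)^2},\qquad \epsilon=\frac{\sqrt{p_1p_2}}2.
$$

Locally these are the known Kaluza-Klein BHs with squashed horizons [19,20], although we require no regularity beyond the wall. The wall is round precisely when

$$
H_1=\frac{R^2}4,\qquad H_2=\frac{R^4}{16}. \tag{3.11}
$$

The Myers-Perry solution [21] is the case $p_1=1+\epsilon^2$. It has $H_2/H_1^2=1+\epsilon^2(1-x)^2/(1-\epsilon^2x)^2$, so it never satisfies Eq. (3.11) when it rotates.

We now solve Eq. (3.11). Evaluate everything on the wall and define

$$
s=\frac{1-x}{\sqrt x},\qquad n=\frac{h_1}{h_2},\qquad U=\sqrt{4+s^2},\qquad W=\sqrt{1+n+s^2},
$$

$$
\mathcal S=\frac{4S}{\hat A}=\frac{(1-x)^2}{\sqrt{h_1h_2}},\qquad j=\frac{8\pi J}{\hat A}=\frac{8c}{R^3},\qquad y_+=\frac{\mathcal S}x,\qquad y_-=\epsilon^2x\,\mathcal S.
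$$

These definitions give $y_+h_1=\sqrt n\,s^2$ and $y_+h_2=s^2/\sqrt n$. Equation (3.11) gives

$$
4y_+y_-=j^2,\qquad y_+p_1x=n^{3/2},\qquad y_+p_2x=j^2n^{-3/2}.
$$

Multiplying the two polynomials $h_i$ by $y_+$, we find

$$
y_++y_-=n^{3/2}+s^2n^{1/2}=j^2n^{-3/2}+s^2n^{-1/2}.
$$

Since $\max(p_1,p_2)\ge2\epsilon$, one of the $h_i$ is nonpositive at $x=1/\epsilon$. Regularity inside the wall thus requires $\epsilon x<1$, that is, $y_+>y_-$. Therefore

$$
j^2=n^3-s^2n(1-n),\qquad y_\pm=\frac{\sqrt n}2\,(n+s^2\pm sW),\qquad x=\frac{(U-s)^2}4. \tag{3.12}
$$

Conversely, any $s,n>0$ with $j^2\ge0$ determine $x,p_1,p_2$ through these formulas, with $h_i>0$ on the wall and $\epsilon x<1$. The function $h_i/x$ decreases on $(0,1/\epsilon)$, so $h_i>0$ throughout the cavity. Hence *for given $R$ and sign of $J$, the nondegenerate BHs of this symmetry in a round cavity correspond one-to-one to such pairs $(s,n)$.*

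It remains to evaluate the observables. On the wall $\sqrt\Delta\,\partial_r=sx\,\partial_x$, and $x\partial_xh_i=h_i-1+y_-/y_+$. It follows that

$$
\sqrt\Delta\,\frac{H_1'}{H_1}=U-W,\qquad\sqrt\Delta\,\frac{H_2'}{H_2}=U-nW,\qquad\frac{\Delta'}{\sqrt\Delta}=U.
$$

So the three-sphere has mean curvature $[2U-(1+n)W]/R$, against $3/R$ in flat space. The lapse $\sqrt{\Delta/H_2}$ has logarithmic normal derivative $nW/R$. The surface gravity with respect to $\tilde t$ is $[4H_1(0)H_2(0)]^{-1/2}$, and Eq. (3.9) integrates to

$$
c\,[w(0)-w(r)]=2r-\Delta H_2'/H_2.
$$

Dividing the surface gravity and the angular velocity by the lapse, we arrive at

$$
E=\frac{\pi R^2}{4G}\,\mathcal E,\qquad \mathcal E=3-2U+(1+n)W, \tag{3.13}
$$

$$
\mathcal S=\frac{\sqrt n}8\,(U-s)^2(n+s^2+sW), \tag{3.14}
$$

$$
T_R=\frac s{2\pi R\,\mathcal S},\qquad\Omega_R=\frac{nW-s}{jR},\qquad\hat P=\frac{nW-\frac23\mathcal E}{8\pi R},\qquad\mu_R=\frac E{3N}. \tag{3.15}
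$$

The identity

$$
n^2W^2-s^2=\frac{(1+n)j^2}n \tag{3.16}
$$

shows that $\Omega_R$ is regular at $j=0$. In that limit $n=r_h^2/R^2$ and $\mathcal E=3(1-\sqrt{1-n})$, which is the known static energy.

## 4 Five-dimensional rotating BHs in the quasi-local RPS formalism

### 4.1 Euler homogeneity

Since $R=L(\hat A/2\pi^2N)^{1/3}$, the fundamental relation reads

$$
E=\frac{\pi N}{4L}\left(\frac{\hat A}{2\pi^2N}\right)^{2/3}\mathcal E\!\left(\frac{4S}{\hat A},\frac{8\pi J}{\hat A}\right), \tag{4.1}
$$

with $\mathcal E(\mathcal S,j)$ given parametrically by Eqs. (3.12)-(3.14). It is first order homogeneous in $(S,\hat A,J,N)$, while the quantities in Eq. (3.15) are zeroth order homogeneous.

The first law can also be checked without Eq. (2.5). Note that

$$
y_\pm=\tfrac12\sqrt n\,[W(W\pm s)-1],\qquad nW\pm s=(W\mp s)[W(W\pm s)-1].
$$

With $W^2-s^2=1+n$, these give

$$
\tfrac12(nW+s)\,d\ln y_++\tfrac12(nW-s)\,d\ln y_-=d[(1+n)W].
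$$

Adding $s\,d\ln x=-2\,dU$ yields

$$
d\mathcal E=s\,d\ln\mathcal S+(nW-s)\,d\ln|j|. \tag{4.2}
$$

Differentiating Eq. (4.1) now reproduces all four quantities in Eq. (3.15).

### 4.2 Stability analysis

From here on $\hat A$ and $N$ are fixed. Put

$$
D=\frac{\partial j^2}{\partial n}=3n^2+s^2(2n-1),\qquad M=3nW^2-s^2=D+n(3+s^2).
$$

We have $D=j^2/n+2n^2+ns^2>0$. So each $j$ labels one curve, parametrized by $s\in(0,\infty)$, along which $dn/ds=2sn(1-n)/D$. For $j\ne0$ the curve starts at $T_R=0$, $S=\pi|J|$, and ends with $T_R\to\infty$, $S\to\hat A/4$. Along it,

$$
\mathcal E_s\equiv\left(\frac{\partial\mathcal E}{\partial s}\right)_j=\frac{sM}{WD}-\frac{2s}U. \tag{4.3}
$$

Equations (4.2) and (3.15) then give

$$
\frac{d\ln S}{d\ln s}=\mathcal E_s,\qquad\frac{d\ln T_R}{d\ln s}=1-\mathcal E_s,\qquad C_{\hat A,J,N}=\frac{S\,\mathcal E_s}{1-\mathcal E_s}. \tag{4.4}
$$

Because

$$
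\frac MD=1+\frac{3+s^2}{3n+2s^2-s^2/n},
$$

$\mathcal E_s$ strictly decreases with $n$, and hence with $j^2$, at fixed $s$. It equals $\frac32(1-s/U)$ at $j=0$, and $2s(1/W-1/U)>0$ at $j^2=n=1$. It is negative for large $n$. Two conclusions follow.

First, for $|j|\le1$ the entropy increases with $s$, and the heat capacity is positive exactly when $\mathcal E_s<1$.

Second, the *spinodal* $\mathcal E_s=1$ is a smooth graph $j^2=j_{\rm sp}^2(s)$ over $0<s^2\le\frac12$, ending at $n=\frac12$, $j=0$. We have $\mathcal E_s>1$ exactly below this graph.

### 4.3 $T_R-S$ phase transitions

The phase structure depends on the shape of the spinodal. We shall show that $j_{\rm sp}^2$ has a single stationary point, which is a nondegenerate maximum. Define

$$
z=\frac sU,\qquad\beta=\frac DM,\qquad\nu=\frac{s^2(1-n)}D,\qquad\zeta=\frac{s^2}{n^2},\qquad\vartheta=\frac{1+2z^3}{1+2z}.
$$

On the spinodal $z\le\frac13$, and its equation is

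$$
\beta=\frac UW\,\frac z{1+2z}. \tag{4.5}
$$

Logarithmic differentiation gives $d\ln n/d\ln s=a/b$ along it, where

$$
a=\vartheta-\frac{s^2}{W^2}+\frac{6s^2n(1-n)^2}{MD},\qquad b=(1-\beta)(1+2\nu)+\frac n{2W^2}. \tag{4.6}
$$

On a curve of fixed $j$ the same derivative equals $2\nu$. Therefore $dj_{\rm sp}^2/ds$ is a positive multiple of

$$
\Sigma=a-2\nu b=\vartheta-4(1-\beta)\nu^2-\frac{s^2+\nu n}{W^2}-\frac{2\nu n(3n+s^2)}M. \tag{4.7}
$$

We prove in three steps that $d\Sigma/ds<0$ along the spinodal.

**Step 1: $n$ increases.** We have $\vartheta>\frac35$ and $s^2/W^2<\frac13$, so $a>0$. Also $\beta<1$ and $1+2\nu=(3n^2+s^2)/D$, so $b>0$. Thus $n$ increases, and in particular $n\le\frac12$.

As $s\to0$, the bounds $sM/D\ge1$ and $D\ge2n^2$ give $n=O(s)$, so $j_{\rm sp}\to0$. Moreover $j^2\ge0$ gives $\zeta\le1/(1-n)$. The spinodal equation tends to $3\sqrt\zeta=3-\zeta$, whence

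$$
\nu\to\frac{\sqrt{21}-3}6>\frac14. \tag{4.8}
$$

**Step 2: $\nu$ increases.** With $e=(3n^2+s^2)/[6n(1-n)]$, differentiation gives

$$
\frac{d\ln\nu}{d\ln s}=\frac{6n^2}{Db}\,\mathcal Y,
$$

$$
\mathcal Y=b-(1+e)a=1-\beta+\nu\beta+\frac n{2W^2}-(1+e)\Big(\vartheta-\frac{s^2}{W^2}\Big).
$$

By Eq. (4.5), the inequality $\vartheta\le1-\beta$ is equivalent to $U^3\le8W$. This holds because $(1+s^2/4)^3\le1+s^2$ for $s^2\le\frac12$. Hence

$$
\mathcal Y\ge-e(1-\beta)+\nu\beta+\frac{n/2+(1+e)s^2}{W^2}.
$$

Now $(1-\beta)M=n(3+s^2)$ and $\nu\beta M=s^2(1-n)$. Equation (3.16) gives $M/W^2\ge n(3-n)$. Therefore

$$
\frac{2(1-n)M}{n^2}\,\mathcal Y\ge\zeta\Big[1+2n-6n^2+2n^3+n^2(2-n)\Big(1+\frac\zeta3\Big)\Big]-n(4-n).
$$

As long as $\nu\ge\frac14$, we have $\zeta\ge3/(5-6n)\ge\frac35$. For $n\le\frac12$ the right-hand side is then at least

$$
\frac{15-70n+91n^2-18n^3}{5(5-6n)}\ge\frac{15-70n+82n^2}{5(5-6n)}>0,
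$$

since the last quadratic has discriminant $-20$. So $\nu$ increases wherever $\nu\ge\frac14$. By Eq. (4.8) it increases along the whole spinodal, up to its final value $\frac13$.

**Step 3: $\Sigma$ decreases.** Put $u=s^2/n$. The expression

$$
\frac1\nu=\frac{3n/u+2n-1}{1-n}
$$

increases with $n$ and decreases with $u$. By Steps 1 and 2, $u$ must increase, up to its final value $1$. The last two fractions in Eq. (4.7) are

$$
\frac{u+\nu}{1+u+1/n},\qquad\frac{2\nu n(3+u)}{3-u+3n(1+u)}.
$$

In the present range each is increasing in $n$, $u$ and $\nu$ separately.

For the first two terms of Eq. (4.7), note that $U^2/W^2=1+(3-n)/W^2$ is decreasing and smaller than $4$. Equation (4.5) thus gives $d\beta/dz\le2/(1+2z)^2$. Using $\nu,z\le\frac13$, we obtain

$$
\frac d{dz}\big[\vartheta-4(1-\beta)\nu^2\big]\le\frac{-2+6z^2+8z^3+\frac89}{(1+2z)^2}\le-\frac4{27(1+2z)^2}.
$$

Hence $d\Sigma/ds<0$.

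Since $j_{\rm sp}^2$ vanishes at both ends, it has exactly one stationary point, a nondegenerate maximum $j_c^2$. It is the unique solution of the algebraic equations $\mathcal E_s=1$ and $\Sigma=0$ in the physical range. From $j^2<n^3$ we get $j_c^2<\frac18$, so $S$ increases with $s$ on all curves with $|j|\le j_c$. Writing $J_c=j_c\hat A/8\pi$, Eq. (4.4) yields the complete phase structure at fixed nonzero $J$.

- *For $0<|J|<J_c$ there are exactly three branches. The small and large BHs have positive heat capacity, and the intermediate BH has negative heat capacity. There is exactly one first order transition, between the small and the large BH.*
- *For $|J|=J_c$ the temperature increases with $S$ and has one horizontal inflection, where $T_R-T_c\propto(S-S_c)^3$ to leading order.*
- *For $|J|>J_c$ there is exactly one BH at each temperature, and no transition occurs.*

The statement about the first order transition needs one more remark. At a temperature $T$ between the two extrema of $T_R(S)$, the Helmholtz free energies satisfy

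$$
F_{\rm large}-F_{\rm small}=\int_{S_{\rm small}}^{S_{\rm large}}[T_R(S)-T]\,dS.
$$

This is positive at the lower extremum and negative at the upper one. Its $T$-derivative is $S_{\rm small}-S_{\rm large}<0$, so it vanishes exactly once. The same integral, stopped at the intermediate branch, is positive, so that branch never dominates.

For orientation, solving the two critical equations by hand gives $j_c\approx0.106$ and $2\pi RT_c\approx1.94$. These decimals play no part in the argument.

### 4.4 Hawking-Page-like transitions

At fixed $\Omega_R$ the BH competes with hot flat space, whose subtracted action is zero, as in the static case [3,22]. Equations (3.13) and (3.15) give

$$
T_RI_E=E-T_RS-\Omega_RJ=\frac{\pi R^2}{4G}\,(3-2U+W). \tag{4.9}
$$

The BH has the lower action exactly when $n<3(U-2)^2$. With $\delta=U-2$, the locus of equal action is

$$
n=3\delta^2,\qquad s^2=\delta(4+\delta),\qquad W=1+2\delta,\qquad\delta\ge\tfrac12, \tag{4.10}
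$$

where the last condition expresses $j^2\ge0$. Its endpoint is the static BH with $r_h^2=3R^2/4$.

Let $p=s/W$. By Eq. (3.16), $(\Omega_RR)^2=(1+n)(n-p)/[n(n+p)]$, so that

$$
\frac{d\ln(\Omega_RR)^2}{d\ln n}=-\frac1{1+n}+\frac{2pn}{n^2-p^2}\Big(1-\frac{d\ln p}{d\ln n}\Big).
$$

On the locus (4.10) we have $p>\frac12$, so the coefficient of the parenthesis exceeds $1/n$. Moreover,

$$
\frac{d\ln p}{d\ln n}=\frac{2-3\delta}{2(4+\delta)(1+2\delta)}<\frac1{1+n},
$$

because the left side is at most $\frac1{36}$ for $\delta\le\frac23$ and is negative afterwards. Thus $|\Omega_R|R$ increases along the locus, from $0$ to the limit $1$. *For each $|\Omega_R|R<1$ exactly one BH has the same action as hot flat space, and for $|\Omega_R|R\ge1$ none does.*

## 5 Four-dimensional rotating BHs in the quasi-local RPS formalism

We return briefly to the families of Subsection 3.2. At $\Omega_R=0$, local uniqueness and Birkhoff's theorem identify them with the RN or RN-AdS BHs of [6].

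At first order in $\Omega_R$ only the odd dipole is excited. In Schwarzschild time $t_s$, it replaces $d\phi$ by $d\phi-\omega(r)\,dt_s$ in the metric and adds $\mathcal A_\phi=v(r)\sin^2\theta$. The field equations are

$$
r^4\omega'-4qv=-6GJ,\qquad(fv')'-\frac{2v}{r^2}=q\omega'. \tag{5.1}
$$

The linearized Kerr-Newman solution $v=qGJ/(mr)$ solves them, but violates the wall condition $v(R)=0$ when $q\neq0$. Let $v_0$ be the solution of

$$
(fv_0')'=\Big(\frac2{r^2}+\frac{4q^2}{r^4}\Big)v_0
$$

that is regular at $r_h$, normalized by $v_0(R)=1$. Integration from the horizon shows that $v_0>0$. For $\Lambda=0$ it is proportional to the known dipole solution $r^2-3q^2+2q^4/(mr)$ [23].

The required solution is then

$$
v=\frac{qGJ}m\Big(\frac1r-\frac{v_0}R\Big).
$$

From $\Omega_R=[\omega(r_h)-\omega(R)]/\sqrt{f(R)}$ we find $\Omega_R=J/\mathcal I$ at this order, with

$$
\frac1{\mathcal I}=\frac G{m\sqrt{f(R)}}\int_{r_h}^R\Big(6m-\frac{4q^2}r+\frac{4q^2v_0(r)}R\Big)\frac{dr}{r^4}. \tag{5.2}
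$$

On $\mathcal B$ we have $6mr_h=3r_h^2+3q^2-\Lambda r_h^4>4q^2$, so the moment of inertia $\mathcal I$ is finite and positive. For $q=0$ it reduces to

$$
\mathcal I=\frac{\sqrt{f(R)}}{2G\,(r_h^{-3}-R^{-3})}.
$$

For $\Lambda=0$ and $R\to\infty$ this becomes the Kerr value $4m^3/G$.

It follows that the new solutions carry nonzero angular momentum, and that $(S,\hat A,\hat Q,J,N)$ are local coordinates on each family. The energy is analytic in these variables and, by reflection symmetry, even in $J$. Equation (3.1) therefore gives the convergent expansion

$$
E=\frac RG\left(\sqrt{1-\frac{\Lambda R^2}3}-\sqrt{f(R)}\right)+\frac{J^2}{2\mathcal I}+O(J^4), \tag{5.3}
$$

where $r_h,q,R,G$ are expressed through $(S,\hat A,\hat Q,N)$ by the static relations. Each term is first order homogeneous, and the first term is the fundamental relation of [6].

## 6 Concluding remarks

Two results have been obtained. Firstly, observers on a round sphere can share one temperature around a rotating BH, and the quasi-local first law and Euler relation then extend to Eqs. (3.1) and (3.2). In four dimensions the required BHs exist near almost every RN and RN-AdS state. Secondly, for five-dimensional vacuum BHs with equal spins the formalism is exactly solvable at all angular momenta, and the phase structure at fixed $J$ has been determined analytically. The angular momentum plays the role that the charge plays in the static cavity.

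These results have limits. The four-dimensional construction covers a neighborhood of $\Omega_R=0$ whose size we have not estimated, and we have not identified the charged states in $\mathcal Z$. The five-dimensional classification holds within the stated symmetry class. The stability discussed here is thermal stability at fixed $\hat A$, $J$ and $N$, and does not address dynamical perturbations.

The natural next step is to continue the four-dimensional families to fast rotation and compare their phases with those found in [11]. Unequal spins, charge and a cosmological constant in five dimensions also remain to be treated.
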